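\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Frat}{Frat}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
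\newcommand{\E}{\mathbb E}
\newcommand{\Gp}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\onto}{\twoheadrightarrow}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{\LARGE\sffamily\bfseries The Critical Growth of Moments for Finite Generation of Random Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pagano and Shusterman proved that a random profinite group is almost surely topologically finitely generated if its moments are $O(|H|^\alpha|H_2(H,\Z)|^\delta)$. We determine how fast the exponent $\alpha$ may grow with the minimal number of generators $d(H)$. The exponent $\max\{\alpha,d(H)-\eps\}$ suffices for every $\eps>0$, and the exponent $d(H)$ does not.

We also locate the transition exactly. For a sequence $\eps_d\in[0,1]$, the exponent $\max\{\alpha,d(H)-\eps_{d(H)}\}$ forces finite generation if and only if $\limsup_d\eps_d^{1/2^d}=1$. This is a case of a criterion valid for every nondecreasing exponent that is $O(d^\tau)$ for some $\tau<2$.

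The doubly exponential scale arises because a numerical invariant, the width, is squared each time one crown is placed on top of another.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Random profinite groups serve as models for unramified Galois groups of global fields and for profinite completions of $3$-manifold groups. Such a model is usually accessed through its \emph{moments}, the expected numbers of epimorphisms onto finite groups \cite{SWmoment}. Liu and Wood \cite{LW} and Sawin and Wood \cite{SW} asked whether their models are almost surely finitely generated.

Pagano and Shusterman answered both questions by showing that an upper bound on the moments is enough. For a profinite group $\Gp$ and a finite group $H$, let $\nu_H(\Gp)=|\Sur(\Gp,H)|$ be the number of continuous epimorphisms $\Gp\onto H$, and let $d(\Gp)$ be the minimal number of topological generators, also called the rank. A \emph{random profinite group} is a probability space $(\Omega,\mathcal B,\mu)$ of profinite groups on which every $\nu_H$ is measurable. Their main theorem \cite[Theorem 1.1]{PS} states that $d(\Gp)<\infty$ almost surely if there are constants $M,\alpha,\delta$ such that
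\begin{equation}\label{eq:decent}
\E\,\nu_H\leq M|H|^\alpha|H_2(H,\Z)|^\delta\qquad\text{for all finite }H.
\end{equation}
Shusterman and Zimmerman \cite{SZ} have since obtained sharp rank tails and finite presentation for the Sawin--Wood model of unramified Galois groups, whose moments are given by an explicit formula. To our knowledge, \eqref{eq:decent} remains the weakest general growth condition known to imply finite generation.

We ask how much growth can be allowed, and let the exponent of $|H|$ depend on $d(H)$. For a nondecreasing function $\phi:\Z_{\geq0}\to\R_{\geq0}$ and $\delta\geq0$, we say that the moments are \emph{$(\phi,\delta)$-bounded} if, for some $M$,
\begin{equation}\label{eq:bounded}
\E\,\nu_H\leq M|H|^{\phi(d(H))}|H_2(H,\Z)|^\delta\qquad\text{for all finite }H.
\end{equation}
The pair $(\phi,\delta)$ \emph{forces finite generation} if every random profinite group with $(\phi,\delta)$-bounded moments satisfies $d(\Gp)<\infty$ almost surely. The theorem of Pagano and Shusterman is the case of constant $\phi$. Our first result shows that the critical exponent is $d(H)$.

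\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $\alpha,\delta\geq0$ and $\eps>0$. A random profinite group for which
$$
\sup_H\frac{\E\,\nu_H}{|H|^{\max\{\alpha,\,d(H)-\eps\}}\,|H_2(H,\Z)|^\delta}<\infty
$$
is almost surely topologically finitely generated.
\item There is a profinite group $\Gp$ with $d(\Gp)=\infty$ such that $\nu_H(\Gp)\leq|H|^{d(H)}$ for every finite group $H$.
\end{enumerate}
\end{theorem}

The hypothesis in (i) is strictly weaker than \eqref{eq:decent}; see Remark \ref{rem:strict}. The gap between (i) and (ii) can be closed by letting $\eps$ tend to zero with the rank.

\begin{theorem}\label{thm:threshold}
Let $\alpha,\delta\geq0$, let $(\eps_d)_{d\geq0}$ be a sequence in $[0,1]$, and put $\phi(d)=\max\{\alpha,d-\eps_d\}$. Then $(\phi,\delta)$ forces finite generation if and only if
$$
\limsup_{d\to\infty}\eps_d^{1/2^d}=1.
$$
\end{theorem}

Thus a saving of $\exp(-2^d/d)$ in the exponent is enough, whereas a saving of $\exp(-c2^d)$ is not enough for any $c>0$. The answer does not depend on $\alpha$ or $\delta$.

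\subsection{Method of proof}\label{subsec:method}
We start from two ideas of \cite{PS}. First, crown theory shows that a group of rank greater than $m$ maps onto a crown power $L_t$ of an $m$-generated monolithic group $L$, with $t$ large. Second, such a quotient produces many epimorphisms onto the smaller crown powers $L_s$, so Markov's inequality bounds its probability.

Let $A$ be the socle of $L$ and put $K=L/A$. There are about $|A|^{ms}$ epimorphisms $L_t\onto L_s$, and $|L_s|=|K||A|^s$. When the exponent in \eqref{eq:bounded} is close to $m$, the factor $|A|^s$ uses up almost all of this gain. The outcome then depends on the order of $K$, on the Schur multiplier of $L_s$, and on the number of possible $L$. The bounds for these in \cite{PS} are too large for this purpose.

For the number of groups $L$ we use an enumeration theorem of Jaikin-Zapirain and Pyber \cite{JP}. The other two quantities are controlled by the \emph{width} $w(K)$, the largest $n$ such that a normal subgroup of $K$ maps onto the $n$-th power of a simple group. We show that all the losses are bounded by a negative power of $w(K)$, up to a polynomial factor in the rank. Moreover, the width of the crown power $L_t$ is at least $2w(K)^2$. If $K$ has large rank, then $K$ itself maps onto a crown power, and the argument repeats. After $n$ repetitions the width is doubly exponential in $n$, and the losses are doubly exponentially small.

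For the converse, we construct iterated wreath products in which the degree is essentially squared at each step. The construction uses the transitive $2$-groups with many generators found by Kov\'acs and Newman \cite{KN}. Several of the results we quote depend on the classification of finite simple groups.

\subsection{Further results}
Theorem \ref{thm:threshold} is a case of a criterion in which $\phi$ may oscillate around the identity. A \emph{ladder} for $\phi$ is a sequence of positive integers $d_0<d_1<\cdots$ such that, for some $0<\theta<1$,
\begin{equation}\label{eq:ladder}
d_{n+1}\leq\phi(d_n)+1+\theta^{2^n}\qquad(n\geq0).
\end{equation}

\begin{theorem}\label{thm:ladder}
Let $\delta\geq0$, and let $\phi$ be nondecreasing with $\phi(d)=O(d^\tau)$ for some $\tau<2$. Then $(\phi,\delta)$ forces finite generation if and only if $\phi$ has no ladder. If $\phi$ has a ladder, there are a profinite group $\Gp$ with $d(\Gp)=\infty$ and a constant $M$ such that $\nu_H(\Gp)\leq M|H|^{\phi(d(H))}$ for all finite $H$.
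\end{theorem}

Without the Schur multiplier, a bound along an arbitrarily sparse set of ranks is enough. In that setting the saving must be a fixed constant.

\begin{theorem}\label{thm:sparse}\leavevmode
\begin{enumerate}
\item Let $\eps>0$ and $M\geq1$. Suppose that, for infinitely many integers $m$, a random profinite group satisfies $\E\,\nu_H\leq M|H|^{m-\eps}$ for all finite $H$ with $d(H)\leq m$. Then $d(\Gp)<\infty$ almost surely.
\item Let $\eps_m\to0$. There is a profinite group $\Gp$ with $d(\Gp)=\infty$ such that, for infinitely many $m$, one has $\nu_H(\Gp)\leq|H|^{m-\eps_m}$ for all finite $H$ with $d(H)\leq m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:integer}
Let $\phi$ be nondecreasing and integer-valued, of arbitrary growth. Then $(\phi,0)$ forces finite generation if and only if $\phi(d)<d$ for infinitely many $d$.
\end{corollary}

We do not obtain an exact criterion for general real-valued $\phi$ outside the growth range of Theorem \ref{thm:ladder}.

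\subsection{Layout of the paper}
Section \ref{sec:crowns} recalls the facts we need from crown theory. Section \ref{sec:width} introduces the width and bounds the relevant invariants of a monolithic group in terms of it. Section \ref{sec:estimates} proves the positive results. Section \ref{sec:towers} constructs the counterexamples and completes the proofs.

\section{Crown theory}\label{sec:crowns}
Throughout, ``$d$-generated'' means generated by at most $d$ elements, $\log$ has base $2$, and $c_0,c_1,\ldots$ are positive absolute constants. By compactness, $d(\Gp)>m$ if and only if $\Gp$ has a finite quotient $H$ with $d(H)>m$. The events $\{\Gp\onto H\}=\{\nu_H>0\}$ are measurable, and hence so are $\{d(\Gp)>m\}$ and $\{d(\Gp)<\infty\}$.

\begin{definition}\label{def:monolith}
A finite group $L$ is \emph{monolithic primitive} if it has a unique minimal normal subgroup $A$, and $A\not\leq\Frat(L)$. We always write $K=L/A$. There are two types.
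\begin{enumerate}[label=\textup{(\Alph*)}]
\item \emph{Abelian type}: $A=V$ is a faithful irreducible $\F_p[K]$-module and $L=V\rtimes K$. We write $\End_K(V)=\F_q$ and $b=\dim_{\F_q}V$, and put $\sigma=b$.
\item \emph{Nonabelian type}: $A=S^\rho$ with $S$ nonabelian simple, and $K\leq\Out(S)\wr\Sym(\rho)$ is transitive on the $\rho$ factors. We put $\sigma=|A|$.
\end{enumerate}
The \emph{crown power} $L_t$ is the fibre product of $t$ copies of $L$ over $K$. For $m\geq d(L)$, let $f_L(m)$ be the least $t$ with $d(L_t)>m$.
\end{definition}

The following known results are stated in the form in which we use them.

\begin{theorem}\label{thm:known}
Let $m\geq2$.
\begin{enumerate}
\item Every finite group of rank greater than $m$ maps onto $L_{f_L(m)}$ for some monolithic primitive $L$ with $d(L)\leq m$.
\end{enumerate}
Now let $L$ be monolithic primitive with $d(L)\leq m$.
\begin{enumerate}[resume]
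\item In abelian type, $f_L(m)=bm+1-\dim_{\F_q}Z^1(K,V)$.
\item In nonabelian type, $f_L(m)=1+\gamma/|\Gamma|$. Here $\Gamma$ is the group of automorphisms of $L$ inducing the identity on $K$, and $\gamma$ is the number of generating $m$-tuples of $L$ above a given generating $m$-tuple of $K$. Moreover $\gamma\geq|A|^m/2$.
\item In both types, $f_L(m)>(m-2)\sigma$.
\item If $L$ is not cyclic, then $d(L)=\max\{2,d(K)\}$.
\end{enumerate}
\end{theorem}

Part (i) and the formulas in (ii) and (iii) are due to Dalla Volta and Lucchini \cite[Theorems 1.4 and 2.7]{DVL}, building on Gasch\"utz. The bound on $\gamma$ is the main theorem of \cite{DL}. Part (iv) follows from the inequalities $f_L(m)>b(m-2)$ and $f_L(m)>|A|^{m-2}$ of \cite[Theorem 3.5]{PS}, which rest on \cite{GH,LT}. Part (v) is the main theorem of \cite{LM}.

\begin{lemma}\label{lem:count}
For $d\geq1$ and $N\geq2$, there are at most $N^{c_0d}$ isomorphism classes of $d$-generated monolithic primitive groups with $|A|=N$.
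\end{lemma}

\begin{proof}
A maximal subgroup of $L$ not containing $A$ is core-free and has index at most $N$. So $L$ is a primitive permutation group of some degree $n\leq N$. By \cite[Theorem 8.1]{JP}, $\Sym(n)$ has at most $n^{cd}$ conjugacy classes of $d$-generated primitive subgroups, with $c$ absolute. Take $c_0=c+1$.
\end{proof}

We also use the bound
\begin{equation}\label{eq:schur}
|H_2(X,\Z)|\leq|X|^{d(X)}
\end{equation}
for finite groups $X$ \cite[Lemma 4.2]{PS}, and the following standard facts about a nonabelian finite simple group $S$. It is $2$-generated, the groups $H_2(S,\Z)$ and $\Out(S)$ have order at most $|S|$, and every subgroup of $\Out(S)$ is solvable and $3$-generated \cite{Atlas,DVLsimple}.

\section{Width}\label{sec:width}

\begin{definition}
The \emph{width} $w(X)$ of a finite group $X$ is the largest $n\geq0$ such that some normal subgroup of $X$ maps onto $S^n$ for some simple group $S$, abelian or not.
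\end{definition}

Every nontrivial group has width at least $1$.

\begin{lemma}\label{lem:width}
Let $X$ be a finite group.
\begin{enumerate}
\item If $Y\trianglelefteq X$, then $w(X/Y)\leq w(X)\leq w(Y)+w(X/Y)$.
\item If $X\leq\GL_n(F)$, where $F$ has characteristic $p$, and $O_p(X)=1$, then $w(X)\leq3n/2$.
\item Let $S$ be nonabelian simple. If $X\leq\Out(S)\wr\Sym(n)$, then $w(X)\leq4n$. If $S^n\leq X\leq\Aut(S^n)$, then $w(X)\leq5n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) is clear. Suppose that $N\trianglelefteq X$ maps onto $S^n$. The image of $N\cap Y$ is normal in $S^n$, so it is isomorphic to some $S^j$, with quotient $S^{n-j}$. Then $j\leq w(Y)$ and $n-j\leq w(X/Y)$.

For (ii), a finite subgroup $Y\leq\GL_n(F)$ with $O_p(Y)=1$ acts faithfully on the sum of the composition factors of $F^n$. Kov\'acs and Robinson \cite{KR} proved that a finite completely reducible linear group of dimension $n$ needs at most $3n/2$ generators, so $d(Y)\leq3n/2$. Suppose that $N\trianglelefteq X$ maps onto $S^j$. If $|S|=p$, take $Y=N$. Otherwise take for $Y$ a Sylow $\ell$-subgroup of $N$, where $\ell\neq p$ divides $|S|$. In both cases $j\leq d(Y)\leq3n/2$.

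For (iii), subgroups of $\Out(S)$ have width at most $3$, so subgroups of $\Out(S)^n$ have width at most $3n$ by (i). Subgroups of $\Sym(n)$ have width at most $n$, since $\ell^j\mid n!$ implies $j\leq n$ for a prime $\ell$. Both claims now follow from (i).
\end{proof}

\subsection{Irreducible groups of large width}
We show that an irreducible linear group of large width has small order and small first cohomology. Bounds comparing order with rank, rather than width, are due to Tracey \cite{Tracey} for transitive groups and to Holt and Tracey for irreducible linear groups.

\begin{proposition}\label{prop:order}
Let $K\leq\GL_b(q)$ be irreducible, and put $w=\max\{1,w(K)\}$. Then
$$
\log_q|K|\leq c_1b^2/\sqrt w.
$$
\end{proposition}

\begin{proof}
Let $V=\F_q^b$ and let $p$ be the characteristic, so that $O_p(K)=1$. Let $E$ be the product of the components of $K$, that is, of its subnormal quasisimple subgroups. Collins \cite[Theorem A]{Collins} proved that if $n\geq71$ and $K\leq\GL_n(\overline{\F}_p)$ is finite with $O_p(K)=1$, then $K$ has an abelian normal subgroup $B$ with $[K:BE]\leq(n+2)!$. We apply this with $n=\max\{b,71\}$. The group $BZ(E)$ is abelian and normal. It is therefore completely reducible, and has order at most $q^b$. Hence
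\begin{equation}\label{eq:collins}
|K|\leq(b+72)!\;q^b\,|E/Z(E)|.
\end{equation}
We claim that
\begin{equation}\label{eq:layer}
\log_q|E/Z(E)|\leq2b+7b^2/w.
\end{equation}
Since $w\leq3b/2$ by Lemma \ref{lem:width}(ii), the proposition follows from \eqref{eq:collins} and \eqref{eq:layer}.

To prove the claim, assume $E\neq1$. By Clifford's theorem, $V$ is the direct sum of $k$ translates under $K$ of a simple $\F_q[E]$-module $W$, for some $k$. Write $\End_E(W)=\F_{q^h}$, and let $Q_1,\ldots,Q_u$ be the components acting nontrivially on $W$. Over $\F_{q^h}$ we have
$$
W\cong W_1\otimes\cdots\otimes W_u,
$$
where $W_j$ is an absolutely irreducible $Q_j$-module of dimension $r_j\geq2$. Order the factors so that $r_1$ is the largest. Then $b=khr_1\cdots r_u$. The simple group $S_j=Q_j/Z(Q_j)$ has order at most $q^{hr_j^2}$. Every component acts nontrivially on one of the $k$ summands, so
$$
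|E/Z(E)|\leq\prod_{j=1}^u|S_j|^k.
$$
The factors with $j\geq2$ contribute at most $q^b$ in total, because
$$
kh\sum_{j\geq2}r_j^2\leq khr_1\sum_{j\geq2}r_j\leq b.
$$
If $Q_1$ is conjugate in $K$ to some $Q_j$ with $j\geq2$, then also $|S_1|^k\leq q^b$, and \eqref{eq:layer} follows.

Otherwise, let $N$ be the normal closure of $Q_1$, and let $n$ be its number of components. Exactly one of these acts nontrivially on each summand, so $n\leq k\leq b/r_1$. Since $N$ is perfect, $K/C_K(N)$ lies between $S_1^n$ and $\Aut(S_1^n)$. Its width is thus at most $5b/r_1$. The $N$-module $V\otimes\overline{\F}_q$ is a direct sum of $b/r_1$ simple modules, each of dimension $r_1$. By Schur's lemma, $C_K(N)$ embeds in $\GL_{b/r_1}(\overline{\F}_q)$. As $O_p(C_K(N))=1$, its width is at most $3b/(2r_1)$. Lemma \ref{lem:width}(i) gives $w\leq7b/r_1$, and therefore
\[
\log_q|S_1|^k\leq khr_1^2\leq br_1\leq7b^2/w.\qedhere
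\]
\end{proof}

The next proof follows the reduction to simple groups of Aschbacher and Guralnick \cite{AG}.

\begin{proposition}\label{prop:H1}
If $V$ is a faithful irreducible $\F_p[K]$-module and $K\neq1$, then
$$
|H^1(K,V)|\leq|V|^{5/w(K)}.
$$
\end{proposition}

\begin{proof}
We first record a vanishing criterion. Let $U$ be a simple module for a finite group $B$, and let $X,Y$ be commuting normal subgroups of $B$ that both act nontrivially on $U$. Then $H^1(B,U)=0$. Indeed, $U$ is a semisimple $Y$-module without trivial constituents, so some element $\sum_{y\in Y}a_y(y-1)$ of the augmentation ideal acts as the identity. A cocycle $z$ satisfies $(y-1)z(x)=(x-1)z(y)$ for $x\in X$ and $y\in Y$. Hence $z(x)=(x-1)\sum_ya_yz(y)$, and $z|_X$ is a coboundary. Restriction to $X$ is injective on $H^1$ because $U^X=0$.

Now assume $H^1(K,V)\neq0$, and let $N$ be a minimal normal subgroup of $K$. The criterion gives $C_K(N)=1$. Thus $N=S_1\times\cdots\times S_n$ is a power of a nonabelian simple group, and $w(K)\leq5n$ by Lemma \ref{lem:width}(iii).

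Since $V^N=0$, we have $H^1(N,V)\neq0$, so $H^1(N,U)\neq0$ for some simple $N$-submodule $U$. By the criterion, exactly one $S_i$ acts nontrivially on $U$. By Clifford's theorem, the same holds for every simple $N$-submodule. It follows that $V=\bigoplus_iV_i$, where $V_i=[V,S_i]$, and that $V$ is induced from the $N_K(S_1)$-module $V_1$. As $V_1^{S_1}=0$, Shapiro's lemma and restriction embed $H^1(K,V)$ in $H^1(S_1,V_1)$. Since $S_1$ is $2$-generated, the latter group has order at most $|V_1|^2/|V_1|=|V|^{1/n}$.
\end{proof}

\subsection{Crown powers}
For a monolithic primitive group $L$, put
$$
w_L=\max\{1,w(K)\}.
$$
The following proposition lets us treat the two types together. Parts (iii) and (iv) refine \cite[Proposition 4.3 and Lemma 4.4]{PS}.

\begin{proposition}\label{prop:crown}
Let $L$ be monolithic primitive and $m\geq\max\{2,d(L)\}$. Put $w=w_L$ and $t=f_L(m)$, and let $1\leq s\leq t$. Then
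\begin{enumerate}
\item $w\leq2\sigma$ and $w(L_t)\geq(m-2)w^2/8$;
\item $|K|\leq|A|^{c_1\sigma/\sqrt w}$;
\item $|H_2(L_s,\Z)|\leq|K|^{d(K)}|A|^{5s/w+s^2/\sigma}$;
\item $|\Sur(L_t,L_s)|\geq|A|^{s(m-4/w)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:width}, $w\leq3b/2$ in abelian type and $w\leq4\rho$ in nonabelian type. In both types, therefore, $w\leq2\sigma$ and $A$ is a product of at least $w/4$ isomorphic simple groups. Since $A^t\trianglelefteq L_t$ and $t>(m-2)\sigma$, we obtain (i).

In abelian type, (ii) is Proposition \ref{prop:order}. In nonabelian type, $|K|\leq|S|^\rho\rho!\leq|A|^{1+\rho}$, and $1+\rho\leq60^\rho/(2\sqrt\rho)\leq\sigma/\sqrt w$. We may assume $c_1\geq1$, so (ii) follows.

For (iii), the Lyndon--Hochschild--Serre spectral sequence gives
$$
|H_2(L_s,\Z)|\leq|H_2(K,\Z)|\cdot|H_1(K,H_1(A^s,\Z))|\cdot|H_0(K,H_2(A^s,\Z))|.
$$
The first factor is bounded by \eqref{eq:schur}. In abelian type, the second factor is $|H^1(K,V^\vee)|^s$, where $V^\vee$ is the dual module. This is at most $|V|^{5s/w}$ by Proposition \ref{prop:H1}, the case $K=1$ being trivial. The third factor counts the invariant alternating forms on $V^s$, so it is at most
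$$
|\Hom_K(V^s,(V^\vee)^s)|\leq q^{s^2}=|A|^{s^2/\sigma}.
$$
In nonabelian type, the second factor is $1$. We have $H_2(A^s,\Z)=H_2(S,\Z)^{\rho s}$, and $K$ permutes the summands in $s$ orbits. So the third factor is at most $|S|^s=|A|^{s/\rho}\leq|A|^{4s/w}$.

For (iv) in abelian type, every surjective module map $\pi:V^t\to V^s$ and every $z\in Z^1(K,V^s)$ give an epimorphism $(v,g)\mapsto(\pi(v)+z(g),g)$. These are distinct. The number of maps $\pi$ is $\prod_{i=0}^{s-1}(q^t-q^i)\geq q^{(t-1)s}$. By Theorem \ref{thm:known}(ii), we obtain at least
$$
\bigl(q^{t-1}|Z^1(K,V)|\bigr)^s=|A|^{ms}
$$
epimorphisms. In nonabelian type, choose an ordered list of $s$ distinct coordinates of $L_t$ and apply an element of $\Gamma$ to each. This gives
$$
t(t-1)\cdots(t-s+1)\,|\Gamma|^s\geq(t!)^{s/t}|\Gamma|^s\geq(t|\Gamma|/e)^s
$$
distinct epimorphisms. By Theorem \ref{thm:known}(iii), $t|\Gamma|\geq|A|^m/2$. Finally, $2e\leq|S|\leq|A|^{4/w}$.
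\end{proof}

\section{Estimates}\label{sec:estimates}
Throughout this section, $(\Omega,\mathcal B,\mu)$ is a random profinite group. Sums over $L$ are taken over isomorphism classes of monolithic primitive groups.

\begin{lemma}\label{lem:markov}
Let $d\geq3$ and $\beta,\delta\geq0$. Suppose that $\E\,\nu_H\leq M|H|^\beta|H_2(H,\Z)|^\delta$ for all $d$-generated finite groups $H$. Let $L$ be monolithic primitive with $d(L)\leq d$, and put $w=w_L$. For integers $m\geq d$ and $1\leq s\leq(d-2)\sigma$, we have
$$
\mu(\Gp\onto L_{f_L(m)})\leq M|A|^{-s(m-\beta-\xi)},\qquad\text{where}\quad
\xi=\frac{c_1(\beta+\delta d)\sigma}{s\sqrt w}+\frac{4+5\delta}{w}+\frac{\delta s}{\sigma}.
$$
\end{lemma}

\begin{proof}
Put $t=f_L(m)$. By Theorem \ref{thm:known}(iv), $s<f_L(d)\leq t$, so $L_s$ is $d$-generated. If $\Gp\onto L_t$, then $\nu_{L_s}(\Gp)\geq|\Sur(L_t,L_s)|$. Markov's inequality gives
$$
\mu(\Gp\onto L_t)\leq\frac{M\,|K|^\beta|A|^{s\beta}\,|H_2(L_s,\Z)|^\delta}{|\Sur(L_t,L_s)|}.
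$$
Now insert parts (ii)--(iv) of Proposition \ref{prop:crown}.
\end{proof}

\subsection{From infinite rank to a ladder}
We first show that, with finitely many exceptions, a crown over a monolithic group of rank $d$ can only pass the rank $m$ if $m$ is at most slightly larger than $\phi(d)$.

\begin{proposition}\label{prop:exceptional}
Suppose that the moments are $(\phi,\delta)$-bounded, with $\phi(d)=O(d^\tau)$ for some $\tau\geq1$. There is a constant $B$ with the following property. Call a pair $(L,m)$ \emph{exceptional} if, with $d=\max\{3,d(L)\}$,
$$
m\geq d\qquad\text{and}\qquad m\geq\phi(d)+Bd^\tau w_L^{-1/4}.
$$
Then, almost surely, $\Gp\onto L_{f_L(m)}$ for only finitely many exceptional pairs.
\end{proposition}

\begin{proof}
Put $\lambda=w_L^{-1/4}\leq1$ and $s=\lceil\lambda\sigma\rceil$. Proposition \ref{prop:crown}(i) gives $\lambda^2\sigma\geq\sigma/w_L\geq1/2$. Hence
$$
s\leq\sigma,\qquad s\leq2\lambda\sigma,\qquad s\lambda\geq1/2.
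$$
Since $\phi$ is nondecreasing, Lemma \ref{lem:markov} applies with $\beta=\phi(d)$, and
$$
\xi\leq\bigl(c_1(\phi(d)+\delta d)+4+7\delta\bigr)\lambda\leq B_0d^\tau\lambda
$$
for a constant $B_0$ depending only on $\phi,\delta,\tau$. Take $B=\max\{2B_0,8(c_0+1)\}$.

For an exceptional pair, put $g=m-\phi(d)$. Then $g\geq Bd^\tau\lambda\geq2\xi$, so
$$
s(g-\xi)\geq\frac{sg}4+\frac{sg}4\geq\frac{Bd}8+\frac g4\geq(c_0+1)d+\frac g4.
$$
For fixed $L$, the values of $g$ are positive and differ by integers. By Lemmas \ref{lem:markov} and \ref{lem:count},
$$
\sum_{(L,m)\text{ exceptional}}\mu(\Gp\onto L_{f_L(m)})
\leq M\sum_{j\geq0}2^{-j/4}\sum_{d\geq3}\sum_{N\geq2}N^{c_0d}N^{-(c_0+1)d}<\infty.
$$
The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $\phi$ be nondecreasing with $\phi(d)=O(d^\tau)$ for some $\tau<2$. If $\phi$ has no ladder, then $(\phi,\delta)$ forces finite generation for every $\delta\geq0$.
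\end{proposition}

\begin{proof}
We may assume $1<\tau<2$. Suppose that the moments are $(\phi,\delta)$-bounded and that $d(\Gp)=\infty$ with positive probability. Fix a group $\Gp$ of infinite rank satisfying the conclusion of Proposition \ref{prop:exceptional}. We construct a ladder from $\Gp$.

For $j\geq1$, put
$$
\omega(j)=\min\{w(H):H\text{ is a finite quotient of }\Gp,\ d(H)\geq j\}\geq1.
$$
Choose $j_0\geq19$ such that $j_0-1>\phi(3)+3^\tau B$, and such that every exceptional pair with $\Gp\onto L_{f_L(m)}$ has $m<j_0-1$.

Let $j\geq j_0$, put $m=j-1$, and choose a quotient $H$ attaining $\omega(j)$. By Theorem \ref{thm:known}(i), $H\onto L_{f_L(m)}$ for some $L$ with $d(L)\leq m$. The pair $(L,m)$ is not exceptional. So $d=\max\{3,d(L)\}$ satisfies
$$
m<\phi(d)+Bd^\tau w_L^{-1/4}.
$$
The choice of $j_0$ rules out $d=3$. Hence $d=d(L)=d(K)$ by Theorem \ref{thm:known}(v). Since $K$ is a quotient of $\Gp$, we have $w_L\geq\omega(d)$. Since $m\geq18$, Proposition \ref{prop:crown}(i) gives $w(H)\geq w(L_{f_L(m)})\geq2w_L^2$. Write $\pi(j)$ for this integer $d$. We have shown that $\pi(j)<j$ and
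\begin{align}
j&<\phi(\pi(j))+1+B\,\pi(j)^\tau\,\omega(\pi(j))^{-1/4},\label{eq:jump}\\
\omega(j)&\geq2\,\omega(\pi(j))^2.\label{eq:square}
\end{align}

By \eqref{eq:jump}, $j\leq B'\pi(j)^\tau$ for a constant $B'$, so $\pi$ has finite fibres. Iterating $\pi$ takes every $j\geq j_0$ to one of the finitely many positive integers below $j_0$. K\"onig's lemma therefore gives an infinite sequence $d_0<d_1<\cdots$ with $\pi(d_{n+1})=d_n$. Along this sequence, $d_{n+1}\leq B'd_n^\tau$ and \eqref{eq:square} give
$$
\log d_n=O(\tau^n),\qquad2\,\omega(d_n)\geq2^{2^n}.
$$
As $\tau<2$, it follows from \eqref{eq:jump} that
$$
d_{n+1}\leq\phi(d_n)+1+2^{-2^n/8}
$$
for all large $n$. Discarding finitely many terms and reindexing gives a ladder, which is a contradiction.
\end{proof}

\subsection{Bounds along a sparse set of ranks}

\begin{proof}[Proof of Theorem \ref{thm:sparse}\textup{(i)}]
We may assume $\eps\leq1$. Let $\mathcal M$ be the infinite set of integers $m$ for which the hypothesis holds. Fix $D\in\mathcal M$ so large that $D\geq4$ and
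$$
\frac{2c_1}{\sqrt{D-1}}+\frac4{D-1}\leq\frac\eps2,\qquad\frac{\eps(D-1)}8\geq c_0+1.
$$
Let $m\in\mathcal M$ be large. By Theorem \ref{thm:known}(i), $\mu(d(\Gp)>m)$ is at most the sum of $\mu(\Gp\onto L_{f_L(m)})$ over all $L$ with $d(L)\leq m$.

If $d(L)\leq D$, apply Lemma \ref{lem:markov} with $d=\beta=D$, $\delta=0$ and $s=\sigma$. Then $\xi\leq c_1D+4$. By Lemma \ref{lem:count}, these groups contribute at most
$$
M\sum_{N\geq2}N^{(c_0+c_1+1)D+4-m}.
$$

If $D<d(L)\leq m$, then $d(K)>D$. By Theorem \ref{thm:known}(i) and (iv), $K$ maps onto a crown power of multiplicity at least $D-1$, so $w_L\geq D-1$. Apply Lemma \ref{lem:markov} with $d=m$, $\beta=m-\eps$, $\delta=0$ and $s=(m-2)\sigma$. Since $s\geq m\sigma/2\geq mw_L/4$, the choice of $D$ gives
$$
\xi\leq\eps/2,\qquad s(\eps-\xi)\geq(c_0+1)m.
$$
These groups therefore contribute at most $M\sum_{N\geq2}N^{-m}$.

Both contributions tend to zero as $m\to\infty$ in $\mathcal M$. Hence $\mu(d(\Gp)=\infty)=0$.
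\end{proof}

\section{Towers of wreath products}\label{sec:towers}
Our counterexamples are infinitely iterated wreath products. Detomi and Lucchini \cite{DLwreath} determined when such a product is finitely generated. Here we need to raise the rank by a prescribed amount at each step, while bounding the number of epimorphisms onto every quotient.

\subsection{One step}\label{subsec:step}
Let $T\leq\Sym(k)$ be transitive, where $k\geq1$. Let $m\geq\max\{2,d(T)\}$, and let $r\geq7$ be odd. The sum-zero vectors in $\F_2^r$ form a faithful absolutely irreducible module $V_0$ for $\Alt(r)$. Put
$$
K=\Alt(r)\wr T,\qquad V=V_0^k,\qquad b=k(r-1),\qquad L=V\rtimes K.
$$
Then $V$ is a faithful absolutely irreducible $\F_2[K]$-module of dimension $b$. The group $K$ has the unique minimal normal subgroup $\Alt(r)^k$. By Theorem \ref{thm:known}(v),
$$
d(L)=d(K)=\max\{2,d(T)\}\leq m.
$$
Put $t=f_L(m)$. Theorem \ref{thm:known}(ii) gives
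\begin{equation}\label{eq:t}
2^t|Z^1(K,V)|=2^{bm+1},\qquad t\leq krm,\qquad d(L_t)=m+1,
\end{equation}
the last equality because $f_L(m+1)=t+b>t$.

Let $R$ be a transitive permutation $2$-group, of degree $\deg R$, such that
\begin{equation}\label{eq:R}
R/R'\cong\F_2^t\qquad\text{and}\qquad|R|^{24}\leq r^t.
\end{equation}
Define
$$
P=\{(x_1,\ldots,x_r)\in R^r:x_1\cdots x_r\in R'\},\qquad Y=P\rtimes\Alt(r),\qquad T^+=Y\wr T.
$$
The group $P$ projects onto each coordinate. So $Y$ is transitive of degree $r\deg R$, and $T^+$ is transitive of degree $kr\deg R$. We have $T^+=N\rtimes K$, where $N=P^k$ is a $2$-group.

\begin{proposition}\label{prop:step}\leavevmode
\begin{enumerate}
\item $d(T^+)=m+1$.
\item Every normal subgroup of $T^+$ either is contained in $N$ or contains $Y^k=\ker(T^+\to T)$.
\item If $H=T^+/U$ with $U\leq N$, then $|\Sur(T^+,H)|\leq|H|^{m-1/b}$.
\end{enumerate}
\end{proposition}

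\begin{proof}
The commutator of $(x,x^{-1},1,\ldots,1)$ and $(y,1,y^{-1},1,\ldots,1)$ is $([x,y],1,\ldots,1)$. Hence $P'=(R')^r$ and $P/P'\cong V_0^t$. It follows that $Y$ is perfect and that $N/N'\cong V^t$ as a $K$-module. Thus $T^+/N'\cong L_t$. Since $N'\leq\Frat(N)\leq\Frat(T^+)$, part (i) follows from \eqref{eq:t}.

Let $U\trianglelefteq T^+$ with $U\not\leq N$. The image of $U$ in $K$ contains $\Alt(r)^k$, so $Y^k\leq UN$. The image of the perfect group $Y^k$ in $T^+/U$ then lies in the $2$-group $UN/U$, and is trivial. This proves (ii).

For (iii), put $O=N/U$, so that $H/O=K$. Since $O_2(K)=1$, every epimorphism $T^+\onto K$ kills $N$, and there are $|\Aut(K)|$ of them. We fix one and lift it to $H$ along a chief series of $H$ through $O$. Each chief factor $C$ inside $O$ is centralized by $O$, and so becomes a simple $\F_2$-module for $T^+/N=K$. A homomorphism has at most $|Z^1(T^+,C)|$ lifts across $C$. Restriction to $N$ gives an exact sequence
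$$
0\longrightarrow Z^1(K,C)\longrightarrow Z^1(T^+,C)\longrightarrow\Hom_K(V^t,C).
$$
If $C\not\cong V$, then $|Z^1(T^+,C)|=|Z^1(K,C)|\leq|C|^m$, because $d(K)\leq m$. If $C\cong V$, then $|Z^1(T^+,C)|\leq2^{bm+1}=|C|^{m+1/b}$ by \eqref{eq:t}. Multiplying over the chief factors gives
$$
|\Sur(T^+,H)|\leq|\Aut(K)|\,|O|^{m+1/b}.
$$
Put $a=r!/2$. It remains to prove that
\begin{equation}\label{eq:goal}
|\Aut(K)|\,|K|^{1/b}\,|O|^{2/b}\leq|K|^m=a^{km}|T|^m.
\end{equation}

Restriction to the socle embeds $\Aut(K)$ in the normalizer of $K$ in $\Sym(r)\wr\Sym(k)$. The centralizer of $T$ in $\Sym(k)$ has order at most $k$, and $|\Aut(T)|\leq|T|^m$. Hence
$$
|\Aut(K)|\leq(2a)^kk\,|T|^m.
$$
Next, $|K|\leq(ak)^k$ gives $|K|^{1/b}\leq a^{1/6}k$. Finally, $|O|\leq|R|^{kr}$ and $r^{r/2}\leq a$, so \eqref{eq:t} and \eqref{eq:R} give
$$
|O|^{2/b}\leq|R|^3\leq r^{t/8}\leq r^{krm/8}\leq a^{km/4}.
$$
Since $2^kk^2\leq8^k\leq a^{k/3}$, the left side of \eqref{eq:goal} is at most $a^{k(3/2+m/4)}|T|^m$. This proves \eqref{eq:goal}, as $m\geq2$.
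\end{proof}

\subsection{Passing to the limit}
Start with a transitive group $T_{n_0}$. For $n\geq n_0$, put $T_{n+1}=T_n^+$, where the step is performed with parameters $m_n,r_n,R_n$ as above. We attach the index $n$ to the associated objects $k,b,t,K,N$. Let
$$
\Gp=\varprojlim_nT_n.
$$
A quotient of $\Gp$ has \emph{level $n$} if it is $T_{n+1}/U$ with $U\leq N_n$.

\begin{proposition}\label{prop:tower}
We have $d(\Gp)=\infty$, and $\nu_H(\Gp)$ is finite for every finite $H$. Every finite quotient $H$ of $\Gp$ either is a quotient of $T_{n_0}$ or has some level $n\geq n_0$. In the latter case,
$$
d(H)\geq\max\{2,d(T_n)\}\qquad\text{and}\qquad\nu_H(\Gp)\leq|H|^{m_n-1/b_n}.
$$
\end{proposition}

\begin{proof}
The ranks $d(T_{n+1})=m_n+1>d(T_n)$ are unbounded. An epimorphism $\Gp\onto H$ factors through some $T_i$; take $i$ minimal. If $i=n_0$, then $|H|\leq|T_{n_0}|$. If $i=n+1>n_0$, Proposition \ref{prop:step}(ii) shows that its kernel in $T_{n+1}$ lies in $N_n$. In that case $H\onto K_n$, which gives the bound on $d(H)$, and
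$$
|T_n|<|K_n|\leq|H|\leq|T_{n+1}|.
$$
Thus $i$ is determined by $|H|$, and $\nu_H(\Gp)=|\Sur(T_i,H)|$. Now apply Proposition \ref{prop:step}(iii).
\end{proof}

Condition \eqref{eq:R} holds for every $t$ if $r=2^{24}+1$ and $R=\F_2^t$ acts regularly. We call this the \emph{regular choice}.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Take $n_0=2$, let $T_2$ be the trivial group of degree $1$, put $m_n=n$, and make the regular choice at each step. Then $d(T_n)=n$ for $n\geq3$. Every nontrivial finite quotient $H$ has some level $n$. It satisfies $d(H)\geq n$, and hence $\nu_H(\Gp)\leq|H|^n\leq|H|^{d(H)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}\textup{(ii)}]
Start from the trivial group and make the regular choice at each step. The number $b_n=2^{24}k_n$ is known before $m_n$ is chosen. So we can choose $m_n\geq\max\{2,d(T_n)\}$ with $\eps_{m_n}\leq1/b_n$. The sequence $m_n$ is strictly increasing. A nontrivial quotient $H$ with $d(H)\leq m_n$ has level $i\leq n$, because $d(T_i)>m_n$ for $i>n$. For every $i\leq n$ we have $m_i-1/b_i\leq m_n-\eps_{m_n}$, so Proposition \ref{prop:tower} gives the assertion.
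\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integer}]
If $\phi(m)\leq m-1$ for infinitely many $m$, apply Theorem \ref{thm:sparse}(i) with $\eps=1$. Otherwise $\phi(d)\geq d$ for all large $d$. The group constructed for Theorem \ref{thm:main}(ii) has only finitely many finite quotients of each rank. The point mass on this group therefore has $(\phi,0)$-bounded moments.
\end{proof}

\subsection{Towers of small degree}
The regular choice makes the degrees $k_n$ grow like a tower of exponentials. To reach the doubly exponential threshold, we need groups $R$ of degree close to $t$. The following construction is essentially that of Kov\'acs and Newman \cite{KN}. We include it because we need every value of $t$.

\begin{lemma}\label{lem:KN}
For every $t\geq5$ there is a transitive $2$-group $R(t)$ with abelianization $\F_2^t$ such that
$$
\log|R(t)|\leq\deg R(t)\leq c_2t\sqrt{\log t}.
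$$
In particular, $d(R(t))=t$.
\end{lemma}

\begin{proof}
Let $n$ be least with $\binom n{\lfloor n/2\rfloor}\geq t$. Then $n<t$, and Stirling's formula gives $2^n=O(t\sqrt{\log t})$. Put $Q=\F_2^n$. Its group algebra is $\F_2[y_1,\ldots,y_n]/(y_1^2,\ldots,y_n^2)$, with augmentation ideal $J=(y_1,\ldots,y_n)$. Let $I$ be the ideal generated by $t-n$ distinct squarefree monomials of degree $\lfloor n/2\rfloor$. These monomials form a basis of $I/JI$. Put
$$
R(t)=I\rtimes Q\leq\F_2\wr Q.
$$
Its abelianization is $I/JI\times Q\cong\F_2^t$. Since $I\neq0$, it is transitive on the $2^{n+1}$ points of $\F_2\times Q$. Finally, $\log|R(t)|\leq2^n+n\leq2^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
If $\phi$ has no ladder, Proposition \ref{prop:positive} applies. Suppose that $(d_n)$ is a ladder with parameter $\theta$. We may assume $1<\tau<2$. Since $d_{n+1}\leq\phi(d_n)+2$, we have $\log d_n=O(\tau^n)$.

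Let $n_0$ be large, with $d_{n_0}\geq5$. We build a tower with
$$
T_{n_0}=R(d_{n_0}),\qquad m_n=d_{n+1}-1,
$$
so that $d(T_n)=d_n\leq m_n$ for all $n\geq n_0$. At step $n$, put
$$
y_n=\log(k_nm_n),\qquad r_n=2^{\lceil c_3\sqrt{y_n}\rceil}+1,\qquad R_n=R(t_n),
$$
where $c_3\geq3$ is chosen so that $c_3\geq24c_2\sqrt{c_3+3}$. This is allowed, since $t_n>b_n(m_n-2)\geq5$. By \eqref{eq:t}, $\log t_n\leq y_n+\log r_n\leq(c_3+3)y_n$. Hence
$$
24\log|R_n|\leq24c_2t_n\sqrt{(c_3+3)y_n}\leq t_n\log r_n,
$$
which is \eqref{eq:R}.

We now bound $x_n=\log k_n$. We have
$$
k_{n+1}=k_nr_n\deg R_n\leq c_2k_n^2r_n^2m_n\sqrt{(c_3+3)y_n}.
$$
Taking logarithms, and using $\sqrt{y_n}\leq\sqrt{x_n}+\log m_n$, gives
$$
x_{n+1}\leq2x_n+C\sqrt{x_n}+C\tau^n,\qquad x_{n_0}\leq C\tau^{n_0},
$$
with $C$ independent of $n$ and $n_0$. Put $z_n=x_n/2^n$. Whenever $z_n\leq1$, we have
$$
z_{n+1}\leq z_n+C2^{-n/2}+C(\tau/2)^n.
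$$
Fix $0<\eta\leq1$ with $2^{-2\eta}\geq\theta$. Since $\tau<2$, we can take $n_0$ so large that
$$
C(\tau/2)^{n_0}+C\sum_{i\geq n_0}\bigl(2^{-i/2}+(\tau/2)^i\bigr)\leq\eta.
$$
By induction, $z_n\leq\eta$ for all $n\geq n_0$. Consequently
$$
b_n\leq k_{n+1}\leq2^{\eta2^{n+1}}\leq\theta^{-2^n}.
$$
The ladder inequality \eqref{eq:ladder} now gives $m_n-1/b_n\leq\phi(d_n)$.

Let $\Gp$ be the limit of this tower. By Proposition \ref{prop:tower}, $d(\Gp)=\infty$, and a quotient $H$ of level $n$ satisfies $d(H)\geq d_n$ and
$$
\nu_H(\Gp)\leq|H|^{\phi(d_n)}\leq|H|^{\phi(d(H))}.
$$
The finitely many quotients of $T_{n_0}$ are absorbed in a constant $M$. The point mass on $\Gp$ thus has $(\phi,\delta)$-bounded moments for every $\delta\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold} and Theorem \ref{thm:main}\textup{(i)}]
The function $\phi(d)=\max\{\alpha,d-\eps_d\}$ is nondecreasing and $O(d)$, so Theorem \ref{thm:ladder} applies. Suppose that $(d_n)$ is a ladder with parameter $\theta$. For large $n$, inequality \eqref{eq:ladder} reads
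$$
d_{n+1}\leq d_n+1-\eps_{d_n}+\theta^{2^n}.
$$
It forces $d_{n+1}=d_n+1$ and $\eps_{d_n}\leq\theta^{2^n}$. Thus $d_n=n+a$ for some integer $a$ and all large $n$, and
$$
\limsup_{d\to\infty}\eps_d^{1/2^d}\leq\theta^{2^{-a}}<1.
$$
Conversely, if the upper limit is less than $1$, there are $0<\theta<1$ and $d_0\geq1$ with $\eps_d\leq\theta^{2^d}$ for all $d\geq d_0$. Then $d_n=d_0+n$ is a ladder. This proves Theorem \ref{thm:threshold}. Theorem \ref{thm:main}(i) follows from the case $\eps_d=\min\{\eps,1\}$.
\end{proof}

\begin{remark}\label{rem:strict}
Let $S=\Alt(5)$ and $\Gp=S^X$, where $X$ takes each integer value $n\geq0$ with probability $2^{-n-1}$. The only nonzero moments are at the groups $H=S^s$, and
$$
\E\,\nu_{S^s}=|\Aut(S)|^s\,\E\bigl[X(X-1)\cdots(X-s+1)\bigr]=120^s\,s!.
$$
Since $|S^s|$ and $|H_2(S^s,\Z)|$ are only exponential in $s$, condition \eqref{eq:decent} fails for all $M,\alpha,\delta$. On the other hand, $S^s$ has $120s$ epimorphisms onto $S$, so $60^{d(S^s)}\geq120s$. Using $s!\leq2(s/2)^s$, we obtain $\E\,\nu_H\leq2|H|^{d(H)-\eps}$ with $\eps=\log_{60}2$. So this random group satisfies the hypothesis of Theorem \ref{thm:main}(i).
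\end{remark}

\end{document}
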